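\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RCAo}{\mathrm{RCA}_0^\omega}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\QFAC}[1]{\mathrm{QF\text{-}AC}^{#1}}
\newcommand{\Int}{(\mathrm{Int})}
\newcommand{\Fub}{(\mathrm{Fub})}
\newcommand{\WO}{(\mathrm{WO})}
\newcommand{\UM}{\mathrm{UM}}
\newcommand{\blk}[1]{\mathbf{#1}}
\DeclareMathOperator*{\Av}{Av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ultrafilters and the measure problem]{Non-principal ultrafilters, the measure problem and higher order reverse mathematics}
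\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study what happens in higher order arithmetic when a non-principal ultrafilter is combined with a countably additive extension of Lebesgue measure to all sets.

We prove that these two principles, together with quantifier-free countable choice and a well-ordering of the reals, are $\Pi^1_2$-conservative over $\ACA$ and hence conservative over $\PA$. In set theory this combination has the strength of a measurable cardinal. The same conservation result holds if the well-ordering is replaced by Fubini's theorem for all bounded functions. In both cases realizing terms in G\"odel's system $T$ can be extracted.

By contrast, an ultrafilter together with the Lebesgue outer measure yields full second order arithmetic.
\end{abstract}
\maketitle

This paper is about the joint strength of two idealizations used in analysis: that every bounded sequence has an ultralimit, and that every bounded function has an integral.

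Let $(\U)$ state that there is a non-principal ultrafilter on $\N$. Let $\Int$ state that there is a countably additive integral, defined for \emph{all} functions $2^\N\to[0,1]$, which extends the coin-tossing measure. Kreuzer proved that $(\U)$ is $\Pi^1_2$-conservative over $\ACA$ in higher order arithmetic \cite{K12}. He proved the same for a Lebesgue measure defined on all sets \cite{K15}. The two proofs cannot be merged. The second one works because every set occurring in a normalized proof is arithmetical, and hence Lebesgue measurable, whereas an ultrafilter is not Lebesgue measurable \cite{Si38}. With an ultrafilter present, one has to solve the \emph{measure problem}, that is, to extend Lebesgue measure to sets which really are non-measurable.

With enough choice the measure problem is a large cardinal axiom. In $\mathrm{ZFC}$ a solution gives a real-valued measurable cardinal \cite{U30}, and its existence is equiconsistent with that of a measurable cardinal \cite{So71}. Let $\WO$ state that the reals can be well-ordered, and let $\Fub$ state that iterated integrals can always be interchanged. We prove the following over the base system $\RCAo$ with quantifier-free countable choice.
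\begin{itemize}
\item $(\U)+\Int+\WO$ is $\Pi^1_2$-conservative over $\ACA$. So the measure problem can be solved for a well-ordered continuum without proving any new theorem of arithmetic.
\item $(\U)+\Int+\Fub$ is $\Pi^1_2$-conservative over $\ACA$. So one may form ultralimits, integrate them and change the order of integration, all without checking measurability.
\item In both systems, a proof of $\forall f\,\exists g\,A_{\mathit{qf}}(f,g)$ yields a realizer in G\"odel's $T$.
\end{itemize}
These results contain the conservation theorems of \cite{K12} and \cite{K15}. The appendix shows that they are delicate. The principles $\WO$ and $\Fub$ contradict each other, and replacing the integral by the Lebesgue \emph{outer} measure raises the strength to that of full second order arithmetic at least.

\subsubsection*{Comparison to other approaches}
Conservation results for the arithmetical search functional $\mu$ go back to Feferman \cite{F77}; see also \cite{AF98,H08}. Towsner \cite{T14} and Montalb\'an and Shore \cite{MS18} add ultrafilters to subsystems of second order arithmetic. Normann and Sanders \cite{NS19} study the measure axiom of \cite{K15} over weaker base systems. None of these works combines a total measure with an ultrafilter or a well-ordering.

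From \cite{K12} we take the idea of running through a finite list of terms and extending a partial ultrafilter at each one. What is new is that the terms depend on an infinite array of random reals, and that the partial ultrafilter is itself random and invariant under permutations of the array. The integral of a function is then its average along random reals on which its parameters do not depend.

Several ingredients are classical. Measuring a set by the chance that a new random real falls into it is Solovay's idea \cite{So70,So71}. Random reals were used by Friedman \cite{Fr80} to obtain a Fubini theorem for non-measurable functions. Exchangeable arrays are due to de Finetti, Aldous and Hoover, see \cite{A81}, and the link between amenability and invariant random expansions is studied in \cite{AKL14}. We obtain countable choice from saturation as in \cite{BS75}, and our least supports are a probabilistic analogue of those in Mostowski's ordered model \cite{M39}.

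\subsection*{Logical system}

We use Kohlenbach's system $\RCAo$ \cite{Ko05}. It has variables of all finite types over the type $0$ of natural numbers, the combinators, the recursor $R_0$, quantifier-free induction, full extensionality and $\QFAC{1,0}$. We add the schema
\[
\QFAC{0,1}\colon\quad \forall n^0\,\exists f^1\,A_{\mathit{qf}}(n,f)\rightarrow\exists Y^{0\to1}\,\forall n\,A_{\mathit{qf}}(n,Yn).
\]
The axiom $(\mu)$ provides a functional with $f(\mu f)=0$ whenever $f$ has a zero. The axiom $(\U)$ provides a type $2$ functional which is the characteristic function of a non-principal ultrafilter, a function $f$ standing for its set of zeros. It implies $(\mu)$ by \cite[Theorem~3]{K12}.

Objects of type $1$ are called \emph{reals}, and sets of reals are given by characteristic functions of type $2$. The $n$-th \emph{column} of a real $f$ is $f_{(n)}(m):=f(\langle n,m\rangle)$, and $\bigoplus_n f_n$ is the real with columns $f_n$. A real $f$ codes the number
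\[
|f|:=\sum_k 2^{-k-1}\min(f(k),1)\in[0,1].
\]
The \emph{standard code} of a number in $[0,1]$ is its lexicographically greatest binary expansion. We write $[\varphi]$ for the truth value $1$ or $0$ of $\varphi$, and also for its standard code.

\begin{definition}[$\Int$, $\Fub$, $\WO$]\label{def:ax}
The axiom $\Int$ asserts that there is a functional of type $(1\to1)\to1$ with the following properties. We write $\int F(x)\,dx$, or $\int F$, for the number coded by its value at $F$.
\begin{enumerate}[label=(I\arabic*)]
\item If $|F(x)|+|G(x)|=|H(x)|$ for all $x\in2^\N$, then $\int F+\int G=\int H$.
\item If $\lim_m|F_m(x)|=0$ for all $x\in2^\N$, then $\lim_m\int F_m=0$.
\item $\int[\sigma\subset x]\,dx=2^{-\mathrm{lth}(\sigma)}$ for all $\sigma\in2^{<\N}$.
\end{enumerate}
The axiom $\Fub$ asserts that this functional satisfies
\[
\iint F(x,y)\,dx\,dy=\iint F(x,y)\,dy\,dx\qquad\text{for all $F$ of type $1\to1\to1$.}
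\]
The axiom $\WO$ asserts that there is a strict linear order $\prec$ of the reals, given by its characteristic function, in which every non-empty set of reals has a least element.

We put $\UM:=\RCAo+\QFAC{0,1}+(\U)+\Int$.
\end{definition}

By (I1) the integral is monotone and depends only on the values $|F(x)|$ for $x\in2^\N$. By (I1)--(I3), $\lambda(B):=\int[x\in B]\,dx$ is a countably additive measure on all subsets of $2^\N$ which extends the coin-tossing measure.

\begin{theorem}[Conservation]\label{thm:main}
Each of the systems $\UM+\WO$ and $\UM+\Fub$ is $\Pi^1_2$-conservative over $\ACA$, and hence conservative over $\PA$.
\end{theorem}

\begin{corollary}[Program extraction]\label{cor:ext}
Let $A_{\mathit{qf}}(f,g)$ be a quantifier-free formula of $\RCAo$ with only $f^1,g^1$ free. If one of the two systems proves $\forall f\,\exists g\,A_{\mathit{qf}}(f,g)$, then one can effectively find a closed term $t$ of G\"odel's $T$ with $\forall f\,A_{\mathit{qf}}(f,tf)$.
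\end{corollary}

\noindent Theorem~\ref{thm:main} is proved in five steps.
\begin{enumerate}[label=\arabic*.]
\item We introduce terms built from arithmetical operations, an ultrafilter and an integral, and list the conditions that their values have to satisfy.
\item For each finite list of terms, $\ACA$ proves that such values exist. They are sampled from a distribution with a large group of symmetries.
\item By compactness we obtain values for all terms at once. They form a model of $\ACA$ carrying two classes of functions, a symmetric one and an ordered one.
\item Every real of this model has a least support. This gives a well-ordering in the ordered class.
\item Each class generates a type structure. The symmetric one satisfies $\UM+\Fub$ and the ordered one satisfies $\UM+\WO$.
\end{enumerate}

\subsection*{Terms and tables}

An \emph{arithmetical operator} $\Theta(f_1,\dots,f_k;\bar n)$ is given by an arithmetical formula $\theta(l,m,\bar n,\bar f)$. Its value is the real sending $m$ to the least $l$ satisfying $\theta$, and to $0$ if there is none. From now on, \emph{terms} denote reals. They are generated from real variables $x,y,\dots$ and a constant $\mathsf a$ by the rules
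\[
\Theta(t_1,\dots,t_k;\bar n),\qquad \bigoplus_n t,\qquad \mathsf U(t),\qquad \int t\,dy .
\]
The second rule binds the number variable $n$, and the last binds the real variable $y$. Terms are always standard syntactic objects.

Let $I:=\N\times\N$ be the set of \emph{indices}. We call $\{b\}\times\N$ \emph{block $b$}. An \emph{address} is either a finite injective sequence of indices, or an infinite injective sequence $p$ such that for some $b$ we have $p(j)=(b,j)$ for almost all $j$. Addresses can be coded by numbers. We write $\blk b$ for the address $j\mapsto(b,j)$, and regard an index as an address of length one. Addresses are \emph{disjoint} if their ranges are. A finite tuple of addresses meets only finitely many blocks.

Given a family $(z_i)_{i\in I}$ in $2^\N$, put $r_p:=\bigoplus_j z_{p(j)}$, padded with zero columns if $p$ is finite. For a sequence $(\xi_l)$ in $[0,1]$ put
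\[
\Av_l\xi_l:=\limsup_k\,2^{-k}\sum_{l<2^k}\xi_l .
\]
This number does not depend on finitely many of the $\xi_l$.

\begin{definition}[good system of tables]\label{def:good}
Let $L$ be a set of terms closed under subterms, and let $A$ be a real. A \emph{system of tables} consists of a family $(z_i)_{i\in I}$ in $2^\N$ and, for each $t\in L$, a table of reals $t[\bar p;\bar n]$. Here $\bar p$ ranges over the assignments of addresses to the free real variables of $t$, and $\bar n$ over the assignments of numbers to its free number variables. We ignore assignments to variables which are not free, and often omit $\bar n$.

The system is \emph{good for $A$} if the following conditions hold for all terms in $L$ and all assignments.
\begin{enumerate}[label=(G\arabic*)]
\item $x[p]=r_p$, the value of $\mathsf a$ is $A$, and $\Theta$ and $\bigoplus$ have their usual meaning. The value $(\int t\,dy)[\bar p]$ is the standard code of $\Av_b|t[\bar p,\blk b]|$.
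\item Each value $\mathsf U(t)[\bar p;\bar n]$ is constantly $0$ or constantly $1$. In the first case we call the set of zeros of $t[\bar p;\bar n]$ \emph{chosen}, in the second case its complement. Any intersection of finitely many chosen sets is infinite.
\item Suppose that $\bar p$ does not meet block $c$. Then the upper limits
\[
\Av_b|t[\bar p,\blk b]|,\qquad \Av_b|t[\bar p,(b,0)]|,\qquad \Av_j|t[\bar p,(c,j)]|
\]
are limits, and the last two are equal.
\item If $q$ is an infinite address disjoint from all members of $\bar p$, and $|t[\bar p,q]|>0$, then $\Av_b|t[\bar p,\blk b]|>0$.
\item If $\bar p$ does not meet block $c$ and $\lim_m|t[\bar p,(c,j);m]|=0$ for every $j$, then $\lim_m\Av_j|t[\bar p,(c,j);m]|=0$.
\item $\Av_b\Av_{c}|t[\bar p,\blk b,\blk c]|=\Av_{c}\Av_b|t[\bar p,\blk b,\blk c]|$.
\item $\Av_j[\sigma\subset z_{(c,j)}]=2^{-\mathrm{lth}(\sigma)}$ for all $c$ and all $\sigma\in2^{<\N}$.
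\end{enumerate}
\end{definition}

For finite $L$ this is one arithmetical statement about finitely many reals.

\subsection*{Exchangeable partial ultrafilters}

In this section we work in $\ACA$. A measure on $\Omega=2^C$, with $C$ countable, is a finitely additive probability on the clopen sets. Events and random variables are always defined by a fixed arithmetical formula with parameters. Thus the statements below are schemata.

For each such formula, $\ACA$ proves that the event it defines lies between a closed and an open set whose measures differ by less than $\varepsilon$, uniformly in $\varepsilon$ and in the number parameters. This is shown by induction on the formula. Complements are immediate. For $\bigcup_nB_n$, approximate $B_n$ within $\varepsilon2^{-n-2}$, and take the union of the open sets and a long finite union of the closed sets. Since $\Omega$ is compact, the approximations determine the measure of the event. They also give countable additivity for uniformly defined sequences, expectations, bounded convergence, and a point in every event of positive measure. These facts are standard; compare \cite{ADR12,K15}.

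Let $\Gamma_N$ be the group of those permutations of $I$ which
\begin{itemize}
\item permute the square $\{(b,j)\mid b,j<N\}$ arbitrarily,
\item act on $\{(b,j)\mid b<N\le j\}$ by $(b,j)\mapsto(\pi b,j)$, for a permutation $\pi$ of $\{0,\dots,N-1\}$, and
\item fix all other indices.
\end{itemize}
These groups are finite and increasing. Their union $\Gamma$ acts on addresses. Each $\gamma\in\Gamma$ fixes almost all blocks pointwise.

If $q,q'$ are disjoint addresses of the same length, then exchanging $q(j)$ with $q'(j)$ for all $j$ is an element of $\Gamma$. Call an address \emph{free over $\bar p$} if it is disjoint from all members of $\bar p$. By passing through unused blocks, we see that the stabilizer of $\bar p$ acts transitively on the free addresses of a given length, and also on the pairs of disjoint ones.

Now let $\Gamma$ act on $C$, and let $\nu$ be a $\Gamma$-invariant measure on $\Omega$. A family of random variables is \emph{equivariant} if $\xi(\gamma\bar p)(\gamma\omega)=\xi(\bar p)(\omega)$ for all $\gamma\in\Gamma$. Number arguments are not moved by $\Gamma$. If $\xi(\bar p,q)$ is equivariant, then so is $\Av_b\xi(\bar p,\blk b)$, since $\gamma\blk b=\blk b$ for almost all $b$.

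\begin{lemma}[averaging]\label{lem:av}
Let $\xi(\bar p,q)$ be equivariant with values in $[0,1]$, and fix $\bar p$. Let $(q_l)$ be addresses of the same length which, apart from at most $d$ of them, are free over $\bar p$ and pairwise disjoint. Then $S_k:=2^{-k}\sum_{l<2^k}\xi(\bar p,q_l)$ converges almost surely, and
\[
\E\,\bigl|S_k-\Av_l\xi(\bar p,q_l)\bigr|\le C_d\,2^{-k/2},
\]
where $C_d$ depends only on $d$. If $(q'_l)$ is a second such sequence of the same length, and after deleting finitely many members all the $q_l$ and $q'_l$ are pairwise disjoint, then the two limits are almost surely equal.
\end{lemma}
\begin{proof}
By transitivity, $\alpha:=\E\,\xi(\bar p,q)^2$ is the same for all free $q$, and $\beta:=\E\,\xi(\bar p,q)\xi(\bar p,q')$ is the same for all disjoint free $q,q'$. So for finitely many pairwise disjoint free addresses, and coefficients with $\sum c_l=0$, we have
\begin{equation}\label{eq:l2}
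\E\Bigl(\sum c_l\,\xi(\bar p,q_l)\Bigr)^2=(\alpha-\beta)\sum c_l^2\le\sum c_l^2 .
\end{equation}
For $2^k>2d$, averaging only over the non-exceptional $l$ changes $S_k$ by at most $d2^{-k}$. Hence \eqref{eq:l2} gives $\E|S_{k+1}-S_k|=O(2^{-k/2})$, with a constant depending only on $d$. These bounds are summable, which proves the first claim. For the second, apply \eqref{eq:l2} to the difference of the two $k$-th averages.
\end{proof}

The next proposition replaces the extension step for partial ultrafilters in \cite{K12}. A family of subsets of $\N$ is \emph{centered} if all its finite intersections are infinite. We write $X^0:=X$ and $X^1:=\N\setminus X$.

\begin{proposition}[invariant extension]\label{pro:ext}
Let $\mathcal Y$ be a finite union of equivariant families of random subsets of $\N$, and suppose that $\mathcal Y$ is almost surely centered. Let $(X_\alpha)_{\alpha\in\Delta}$ be another equivariant family, where $\Delta$ is the set of assignments to some finite list of variables. Then there is a $\Gamma$-invariant measure $\nu'$ on $\Omega\times2^\Delta$ with marginal $\nu$ such that, for $\nu'$-almost all $(\omega,v)$, the family
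\[
\mathcal Y(\omega)\cup\{X_\alpha(\omega)^{v(\alpha)}\mid\alpha\in\Delta\}
\]
is centered.
\end{proposition}
\begin{proof}
Let $\Delta_N$ be the closure under $\Gamma_N$ of the assignments with code below $N$. These sets are finite and increase to $\Delta$. Let $K_N(\omega)$ be the set of all $w\in2^{\Delta_N}$ such that $\mathcal Y(\omega)$ together with the sets $X_\alpha(\omega)^{w(\alpha)}$, $\alpha\in\Delta_N$, is centered.

If $\mathcal Y(\omega)$ is centered, then $K_N(\omega)\neq\emptyset$. Otherwise each of the finitely many sets $\bigcap_{\alpha\in\Delta_N} X_\alpha(\omega)^{w(\alpha)}$ would have finite intersection with some finite intersection from $\mathcal Y(\omega)$. These sets cover $\N$, so arithmetical collection would give a finite intersection from $\mathcal Y(\omega)$ which is finite. On the invariant null set where $\mathcal Y(\omega)$ is not centered, redefine $K_N(\omega):=2^{\Delta_N}$.

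Define a measure $\nu_N$ on $\Omega\times2^\Delta$ as follows. Draw $\omega$ according to $\nu$, draw $v{\restriction}\Delta_N$ uniformly from $K_N(\omega)$, and put $v=0$ elsewhere. For $\gamma\in\Gamma_N$ we have $K_N(\gamma\omega)=\gamma K_N(\omega)$. So $\nu_N$ is $\Gamma_N$-invariant. By the sequential compactness of $[0,1]^\N$, which is provable in $\ACA$ \cite[III.2]{S09}, a subsequence of $(\nu_N)$ converges on all clopen sets. Its limit $\nu'$ is $\Gamma$-invariant and has marginal $\nu$.

Fix $N$ and $w\in2^{\Delta_N}$. Let $B:=\{\omega\mid w\notin K_N(\omega)\}$ and $W:=\{v\mid v\supset w\}$. Then $\nu_{N'}(B\times W)=0$ for all $N'\ge N$. Choose a clopen $B'$ with $\nu(B\mathbin\triangle B')<\varepsilon$. All our measures have marginal $\nu$, so $\nu_{N'}(B'\times W)<\varepsilon$, and therefore $\nu'(B\times W)\le2\varepsilon$. As $\varepsilon$ was arbitrary, $\nu'$-almost surely $v{\restriction}\Delta_N\in K_N(\omega)$ for all $N$.
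\end{proof}

\begin{proposition}\label{pro:fin}
For each finite set $L$ of terms closed under subterms, $\ACA$ proves that for every $A$ there is a system of tables for $L$ which is good for $A$.
\end{proposition}
\begin{proof}
Start with the coin-tossing measure on $2^{I\times\N}$, whose coordinates form the $z_i$. List $L$ so that subterms come first. We define $t[\bar p;\bar n]$ as an equivariant family of random reals, going through the list. For a term $\mathsf U(t)$, apply Proposition~\ref{pro:ext} to the sets chosen so far and to the zero sets $X_\alpha$ of the reals $t[\alpha]$. Let $\mathsf U(t)[\alpha]$ be constantly $v(\alpha)$, and continue on the enlarged space. For every other term use (G1) as the definition.

After finitely many steps we have an invariant measure under which (G1) and (G2) hold almost surely. We check that each instance of (G3)--(G7) holds almost surely. Write $\xi:=|t[\,\cdot\,]|$.

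Condition (G3) is Lemma~\ref{lem:av}. Condition (G7) is the law of large numbers for the independent $z_{(c,j)}$: the $k$-th average has variance at most $2^{-k}$.

For (G4), let $\eta$ be the indicator of the event $\Av_b\xi(\bar p,\blk b)=0$. It is invariant under the stabilizer of $\bar p$. Hence $\E\,\eta\,\xi(\bar p,q)$ is the same for all free infinite $q$. Averaging over the blocks shows that this value equals $\E\,\eta\Av_b\xi(\bar p,\blk b)=0$.

For (G5), put $g_m(i):=\sup_{m'\ge m}\xi(\bar p,i;m')$ and $g(i):=\inf_mg_m(i)$. By Lemma~\ref{lem:av} and bounded convergence,
\[
\E\Av_jg_m(c,j)=\E\,g_m(c,0)\longrightarrow\E\,g(c,0)=\E\Av_jg(c,j).
\]
The variables $\Av_jg_m(c,j)$ decrease in $m$ and dominate $\Av_jg(c,j)$. So they converge to it almost surely. Under the hypothesis of (G5) this limit is $0$.

For (G6), let $D_k:=4^{-k}\sum_{b,c<2^k}\xi(\bar p,\blk b,\blk c)$ and $\zeta(b):=\Av_c\xi(\bar p,\blk b,\blk c)$. The number of blocks met by $(\bar p,\blk b)$ is bounded independently of $b$. So Lemma~\ref{lem:av} gives
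\[
\E\,\Bigl|D_k-2^{-k}\sum_{b<2^k}\zeta(b)\Bigr|=O(2^{-k/2}).
\]
Applying the lemma to $\zeta$, we see that $D_k$ converges in $L^1$ to the left side of (G6). By the same argument it converges to the right side.

There are countably many instances, and they are uniformly arithmetical. So some point of the sample space satisfies all of them. Its tables exist by arithmetical comprehension.
\end{proof}

\subsection*{Model theory}

Fix a model $(M,\mathcal S)$ of $\ACA$ with a real $A$ and a system of tables for \emph{all} terms whose restriction to each finite $L$ is good for $A$. We assume that this structure, with constants for $A$ and the tables, is $\aleph_1$-saturated. Numbers, indices and addresses now belong to $M$, and ``finite'' means finite in the sense of $M$. We write $\omega$ for the standard numbers.

\begin{lemma}[substitution]\label{lem:sub}
Let $t(\bar s;\bar m)$ and $t(\bar s';\bar m')$ arise from a term $t(\bar x;\bar n)$ by substituting terms for $\bar x$ and variables for $\bar n$, with bound variables renamed to avoid capture. Suppose that the values of $\bar s,\bar m$ under an assignment $\alpha$ equal those of $\bar s',\bar m'$ under an assignment $\alpha'$. Then $t(\bar s;\bar m)[\alpha]=t(\bar s';\bar m')[\alpha']$.
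\end{lemma}
\begin{proof}
We use induction on $t$. The cases of variables, $\mathsf a$ and $\Theta$ are immediate. For $\bigoplus$ and $\int$, apply the induction hypothesis after assigning the same number, respectively the same block, to the two bound variables. For $\mathsf U$, note that by (G2) a set and its complement cannot both be chosen.
\end{proof}

Let $R^+$ be the set of all entries of the tables. By Lemma~\ref{lem:sub}, each term defines a function $t(\bar f;\bar n)$ of $\bar f\in R^+$ and $\bar n\in M$ with values in $R^+$. Substitution corresponds to composition, $t[\bar p;\bar n]=t(r_{\bar p};\bar n)$, and
\[
\Bigl|\Bigl(\int t\,dy\Bigr)(\bar f)\Bigr|=\Av_b|t(\bar f,r_{\blk b})| .
\]
Several real or number arguments can be coded into one. The reals of our type structures will be
\[
R:=\{\,t(r_{\blk 0},\dots,r_{\blk b};n)\mid t\text{ a term},\ b\in\omega,\ n\in M\,\}\subseteq\mathcal S .
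\]
The set $R$ contains $A$, and it contains $r_p$ for every address $p$ within standard blocks. It is closed under all terms. In particular $(M,R)\models\ACA$. By (G2), $\U(f):=\mathsf U(f)(0)$ defines a non-principal ultrafilter on the subsets of $M$ coded in $R$.

\begin{definition}[symmetric and ordered functions]
A function $F\colon R\to R$ is \emph{symmetric} if $F(x)=t(u,x)$ for some term $t$ and some $u\in R$.

A \emph{frame} is a tuple $\bar p$ of standard length, each member of which is a standard block $\blk b$ or a single index in a standard block, with strictly increasing block numbers. Its \emph{shape} records which members are blocks and which are indices. For $d\in\omega$, a \emph{$d$-frame} is a frame beginning with the first $d$ blocks.

A function $F\colon R\to R$ is \emph{ordered} if there is $d\in\omega$ with the following property. For every shape and every term $s$ there is a term $s'$ such that
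\[
F\bigl(s(r_{\bar p};n)\bigr)=s'(r_{\bar p};n)
\]
for all $d$-frames $\bar p$ of this shape and all $n\in M$. Here $s$ and $s'$ may contain parameters from $M$.

We write $\F_s$ and $\F_o$ for the two classes. Functions with several arguments, or with numerical arguments or values, are treated by coding.
\end{definition}

If $d$ witnesses that $F$ is ordered, then so does every larger number. Each $u\in R$ is a term in the first $d$ blocks for some $d$, so $\F_s\subseteq\F_o$.

\begin{lemma}[closure]\label{lem:clos}
Let $\F$ be $\F_s$ or $\F_o$.
\begin{enumerate}[label=(\roman*)]
\item $\F$ contains $\U$ and all arithmetical operators with parameters from $R$. It is closed under composition and pairing.
\item If $F\in\F$, then $x\mapsto\bigoplus_mF(x_{(m)})$ maps $R$ to $R$ and belongs to $\F$.
\item If $F\in\F$, then $\Av_j|F(z_{(c,j)})|$ is a limit and has the same value for all sufficiently large $c\in\omega$. Let $J(F)$ be the standard code of this value.
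\item If $F(x,y)$ belongs to $\F$, then so does $x\mapsto J(F(x,\cdot))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear, and so is (ii) for $\F_s$. Let $F$ be ordered and $x=s(r_{\bar p};n)$. Apply the definition to the term giving $x_{(m)}$, with $\langle n,m\rangle$ as its number argument. We get one term for all the values $F(x_{(m)})$, and we apply $\bigoplus_m$ to it. Every element of $R$ is a term in some $d$-frame, so (ii) follows.

For (iii) and (iv), let $F(x,y)$ be ordered with witness $d$, and let $x=s(r_{\bar p};n)$ for a $d$-frame $\bar p$. If $c\in\omega$ exceeds all blocks met by $\bar p$, then $(\bar p,(c,j))$ is a $d$-frame for every $j$. So there is a term $s'$, depending only on $s$ and on the shape of $\bar p$, with
\[
F(x,z_{(c,j)})=s'(r_{\bar p},r_{(c,j)};n).
\]
Let $y^\circ$ result from $y$ by setting all columns but the $0$-th to zero, so that $r_{\blk b}^\circ=r_{(b,0)}$. By (G3), the average over $j$ is a limit, and
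\begin{equation}\label{eq:J}
\Av_j|F(x,z_{(c,j)})|=\Av_b|s'(r_{\bar p},r_{(b,0)};n)|=\Bigl|\Bigl(\int s'(\bar x,y^\circ;n)\,dy\Bigr)(r_{\bar p})\Bigr| .
\end{equation}
The right side does not depend on $c$ and is given by a term. This proves (iii), and (iv) for $\F_o$. If $F(x,y)=t(u,x,y)$ is symmetric, the same computation gives
\begin{equation}\label{eq:Js}
J(F(x,\cdot))=\Bigl(\int t(u,x,y_{(0)})\,dy\Bigr),
\end{equation}
which is symmetric in the sense of the definition.
\end{proof}

We now pass to all finite types. The construction is the one of concrete presheaves, familiar for instance from quasi-Borel spaces \cite{HKSY17}.

\begin{lemma}[type structure]\label{lem:type}
Let $\F$ be $\F_s$ or $\F_o$. There is a model of $\RCAo+\QFAC{0,1}+(\U)$ whose objects of types $0$, $1$ and $1\to1$ are $M$, $R$ and $\F$, and which contains $J$ as an object of type $(1\to1)\to1$. Its objects of types $2$, $0\to1\to1$, $1\to1\to0$ and $1\to1\to1$ are the corresponding functions in $\F$.
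\end{lemma}
\begin{proof}
For each type $\sigma$ we define a set $D_\sigma$ and a set $P_\sigma$ of maps $R\to D_\sigma$. Let $D_0:=M$, and let $P_0$ consist of the maps $x\mapsto F(x)(0)$ with $F\in\F$. Put
\begin{align*}
D_{\sigma\to\tau}&:=\{\,f\colon D_\sigma\to D_\tau\mid f\circ p\in P_\tau\text{ for all }p\in P_\sigma\,\},\\
P_{\sigma\to\tau}&:=\{\,q\colon R\to D_{\sigma\to\tau}\mid (x\mapsto q(Gx)(px))\in P_\tau\text{ for all }G\in\F,\ p\in P_\sigma\,\}.
\end{align*}
By induction on types, each $P_\sigma$ contains the constant maps and is closed under precomposition with $\F$. Next, if the free variables of a typed $\lambda$-term are assigned maps from the sets $P_\sigma$, then its pointwise value is again such a map. For an application take $G=\mathrm{id}$. For an abstraction use the two closure properties just mentioned. So the combinators exist. Extensionality holds because the objects are genuine functions.

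If $f\in D_1$, then $x\mapsto f(x(0))$ lies in $P_0$, and Lemma~\ref{lem:clos}(ii) gives $f\in R$. The converse follows from Lemma~\ref{lem:clos}(i). Similarly, if $q\in P_1$, then $(x,n)\mapsto q(x)(n)$ belongs to $\F$ (use the projections of a pair as $G$ and $p$), and so $q\in\F$. Conversely $\F\subseteq P_1$. Thus $D_1=R$ and $P_1=\F$. It follows that $D_2=P_0$ and $D_{1\to1}=\F$, that $D_{0\to1}$ consists of the sequences coded in $R$, and that $P_{1\to1}$ consists of the curried binary functions in $\F$. The other types in the statement are identified in the same way. Lemma~\ref{lem:clos}(iv) now says that $J\in D_{(1\to1)\to1}$.

The successor, $R_0$ and $\mu$ are given by arithmetical operators, so they belong to the structure, as does $\U$. A quantifier-free formula with parameters defines a subset of $M$ coded in $R$, which gives induction. The schema $\QFAC{1,0}$ follows from the presence of $\mu$.

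It remains to check $\QFAC{0,1}$. Let $G\in\F$ satisfy $\forall n\in M\,\exists y\in R\;G(n,y)=0$. By the definition of $R$ there are $W_k\in R$, $k\in\omega$, such that every element of $R$ is a column of some $W_k$. By Lemma~\ref{lem:clos}(ii), each function $g_k(n,m):=G(n,(W_k)_{(m)})$ is coded in $R$. No $n\in M$ satisfies all the conditions $\forall m\;g_k(n,m)\ne0$, $k\in\omega$. By saturation, finitely many of them, say those with $k<k_0\in\omega$, already have no common solution. Choosing for each $n$ the first pair $(k,m)$ with $k<k_0$ and $g_k(n,m)=0$ gives a sequence of witnesses. It is arithmetical in $W_0,g_0,\dots,W_{k_0-1},g_{k_0-1}$, and so it is coded in $R$.
\end{proof}

\subsection*{Least supports}

A \emph{support set} is a set $S=\bigcup_{b<d}\{b\}\times C_b$, where $d\in\omega$ and each $C_b$ is finite or all of $M$. Let $p_1,\dots,p_k$ be the increasing enumerations of the non-empty parts of $S$ in the individual blocks, in the order of the blocks. Let $r_S$ be the real with columns $r_{p_1},\dots,r_{p_k}$, padded with zeros. We say that $x\in R$ \emph{has support $S$} if $x=t(r_S;n)$ for some term $t(x;n)$ without parameters and some $n\in M$. Every $x\in R$ has a support.

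\begin{lemma}\label{lem:int}
For each term $t(x;n)$ and each $k\in\omega$ there is a term $t^*$ with the following property. If $S$ meets exactly $k$ blocks and $x=t(r_S;n)$ also has support $S'$, then $x=t^*(r_{S\cap S'};m)$ for some $m\in M$.
\end{lemma}
\begin{proof}
Let $K:=S\cap S'$. We choose pairwise disjoint infinite addresses $q_1,\dots,q_k$ which are disjoint from $S'$ and whose ranges cover $S\setminus K$. If the part of $S\setminus K$ in the $l$-th block of $S$ is cofinite in that block, let $q_l$ enumerate the block, with the finitely many indices from $S'$ replaced by indices from an unused block. If that part is finite, let $q_l$ list it and then continue in an unused block.

There is an arithmetical operator $\Theta$, depending only on $k$, such that
\[
r_S=\Theta(r_K,r_{q_1},\dots,r_{q_k};e),
\]
where the number $e$ describes where each $z_i$, $i\in S$, is to be found. Put $u(z,\bar y):=t(\Theta(z,\bar y;e);n)$. For a finite sequence $\sigma$ of numbers let $\rho_\sigma$ be the number coded by
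\[
\int\!\cdots\!\int[\sigma\subset u(r_K,y_1,\dots,y_k)]\,dy_k\cdots dy_1 .
\]
The family $(\rho_\sigma)_\sigma$ is the value at $(r_K;n,e)$ of a term depending only on $t$ and $k$. The averages involved are limits by (G3). Hence $\rho_\tau+\rho_{\tau'}\le\rho_\sigma$ whenever $\tau,\tau'$ are incompatible extensions of $\sigma$.

Let $\bar p$ be the addresses enumerating $S'$. Both $x$ and $r_K$ are values of terms at $\bar p$. So $[u(r_K,\bar y)=x]$ is a term in $\bar p$ and $\bar y$, and it has value $1$ at $(\bar p,q_1,\dots,q_k)$. Applying (G4) to $q_k,\dots,q_1$ in turn, we find that its $k$-fold integral is a positive number $\delta$. Therefore
\[
\alpha:=\inf_l\rho_{x\restriction l}\ge\delta>0 .
\]
Choose a rational $c$ with $\alpha/2<c<\alpha$, and an initial segment $\sigma$ of $x$ with $\rho_\sigma<2c$. Two incompatible extensions of $\sigma$ cannot both have $\rho$-value above $c$. So the extensions $\tau$ of $\sigma$ with $\rho_\tau>c$ are exactly those which are initial segments of $x$. Thus a fixed arithmetical operator recovers $x$ from $\rho$, $\sigma$ and $c$. This gives $t^*$, with $m=\langle n,e,\sigma,c\rangle$.
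\end{proof}

Let $x=t(r_S;n)$. A support set $K\subseteq S$ is described by a \emph{relative code}, which lists for each block of $S$ the positions that are retained, or says that the whole part is retained. The real $r_K$ is obtained arithmetically from $r_S$, this code and the sizes of the parts of $S$. By Lemma~\ref{lem:int},
\begin{equation}\label{eq:supp}
x\text{ has support }K\quad\text{if and only if}\quad\exists m\;x=t^*(r_K;m).
\end{equation}
So the relative codes of the supports $K\subseteq S$ of $x$ form a set in $R$. By induction in $(M,R)$ we can choose such a $K$ with as few whole blocks as possible, and then with as few further indices as possible. If $S'$ is any support of $x$, then so is $K\cap S'$, and hence $K\subseteq S'$. Thus $x$ has a \emph{least support}, which we denote by $\operatorname{supp}x$.

\begin{proposition}\label{pro:wo}
The type structure generated by $\F_o$ satisfies $\WO$.
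\end{proposition}
\begin{proof}
Fix an enumeration $(t_e)_{e\in\omega}$ of the terms $t(x;n)$ without parameters, and a coding by numbers of the finite subsets of $M$ together with $M$ itself. Let $K=\operatorname{supp}x$ meet the blocks $b_1<\dots<b_k$ in the sets $\{b_l\}\times C_l$. Let $e\in\omega$ be least such that $x=t_e(r_K;n)$ for some $n$, and let $n$ be least for this $e$. Put
\[
\operatorname{rk}(x):=\bigl(e,\ 2^{b_1}+\dots+2^{b_k},\ C_1,\dots,C_k,\ n\bigr).
\]
The first two entries are standard, and the second determines the length of the tuple. The rank determines $x$. So the lexicographic order of the ranks defines a strict linear order $\prec$ on $R$.

We show that $(x,y)\mapsto[x\prec y]$ is ordered, with $d=0$. Fix a shape, and terms giving $x$ and $y$ on frames $\bar p$ of that shape. Let $S$ be the set of indices occurring in $\bar p$. After absorbing the parameters into the number argument, we have $x=t(r_S;n)$ for a term $t$ that does not depend on $\bar p$. By \eqref{eq:supp}, the relative code of $\operatorname{supp}x$ is computed by a term from $r_{\bar p}$. The first entry of $\operatorname{rk}(x)$ is at most the number of $t^*$. So this entry and the last one are computed by a term which searches through standard finitely many $t_e$. The same applies to $y$.

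The comparison of the second entries depends only on which members of the frame are met by the two supports, because block numbers increase along the frame. Suppose that these entries are equal. In a block contained in the frame, the sets $C_l$ for $x$ and $y$ are given by the relative codes. In a block represented by a single index, they are the same singleton and do not affect the comparison. Hence one term computes $[x\prec y]$ on all frames of the given shape.

Finally, let $B\subseteq R$ be a non-empty set of the type structure. Let $(e,\beta)\in\omega^2$ be the lexicographically least pair with which the rank of an element of $B$ begins. Choose $d\in\omega$ with $\beta<2^d$. Every real whose rank begins with $(e,\beta)$ is a column of
\[
W:=\bigoplus_{K,n}t_e(r_K;n)\in R,
\]
where $K$ ranges over the support sets inside the first $d$ blocks. The set of numbers $m$ with $W_{(m)}\in B$ is coded in $R$ by Lemma~\ref{lem:clos}(ii). So is the function $m\mapsto\operatorname{rk}(W_{(m)})$, by the preceding computation for the frame consisting of the first $d$ blocks. Among the columns in $B$ whose rank begins with $(e,\beta)$, minimize the remaining entries one after the other. There are standard finitely many of them, so induction in $(M,R)$ yields the least element of $B$.
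\end{proof}

All the ingredients for the main theorem are now available.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be arithmetical, and suppose that $\ACA$ does not prove $\forall f\,\exists g\,\varphi(f,g)$. Take a model of $\ACA$ containing a real $A$ with $\forall g\,\neg\varphi(A,g)$. By Proposition~\ref{pro:fin}, it contains a good system of tables for each finite $L$. By the compactness theorem there is an $\aleph_1$-saturated model $(M,\mathcal S)$ of $\ACA+\forall g\,\neg\varphi(A,g)$ with tables for all terms, as in the last two sections.

Consider the two type structures given by Lemma~\ref{lem:type}. Since $A\in R\subseteq\mathcal S$ and the numbers are unchanged, both refute $\forall f\,\exists g\,\varphi(f,g)$. Both satisfy $\RCAo+\QFAC{0,1}+(\U)$.

We check that $J$ witnesses $\Int$ in both. For $c\in\omega$ the reals $z_{(c,j)}$ belong to $R\cap2^\N$, and $J$ is computed by averaging over them. Axiom (I1) holds because these averages are limits. Axiom (I3) is (G7). For (I2), the sequence $(F_m)$ is a binary function in $\F_o$. So there are $d\in\omega$ and a term $s'$ with
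\[
F_m(z_{(c,j)})=s'(r_{\bar p},r_{(c,j)};m)
\]
for all $m,j\in M$ and all standard $c\ge d$, where $\bar p$ lists the first $d$ blocks. By \eqref{eq:J} we may compute all the $J(F_m)$ with $c=d$. Now (I2) follows from (G5).

In the structure generated by $\F_s$, a binary function has the form $F(x,y)=t(u,x,y)$, where $u$ is a term in finitely many standard blocks. By \eqref{eq:Js}, its two iterated integrals are the values of
\[
\iint t(u,x_{(0)},y_{(0)})\,dx\,dy\qquad\text{and}\qquad\iint t(u,x_{(0)},y_{(0)})\,dy\,dx .
\]
They are equal by (G6), so this structure satisfies $\Fub$. The structure generated by $\F_o$ satisfies $\WO$ by Proposition~\ref{pro:wo}.

Hence neither system proves $\forall f\,\exists g\,\varphi(f,g)$. The statement about $\PA$ follows because $\ACA$ is conservative over $\PA$ \cite[IX.1]{S09}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Over $\RCAo+(\mu)$ the formula $A_{\mathit{qf}}$ is equivalent to an arithmetical one; see \cite[Section~8.3]{AF98}. By Theorem~\ref{thm:main}, $\forall f\,\exists g\,A_{\mathit{qf}}(f,g)$ therefore has a proof in $\RCAo+(\mu)$, and such a proof can be found by search. By \cite[Theorem~4]{K12}, a realizing term of $T$ can be extracted from any such proof.
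\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the completeness theorem, and we give no bound on the lengths of the resulting proofs. We also do not claim that the integral is translation invariant or that it commutes with ultralimits.
\end{remark}

\appendix
\section{Two limits to conservation}

We first check that the two systems of Theorem~\ref{thm:main} cannot be joined. The argument is Sierpi\'nski's \cite{Si20}.

\begin{proposition}
The system $\RCAo+(\mu)+\Int+\WO+\Fub$ is inconsistent.
\end{proposition}
\begin{proof}
Put $h(x):=\lambda\{y\in2^\N\mid y\prec x\}$. If $h$ vanishes on $2^\N$, let $B:=2^\N$. Otherwise let $B:=\{y\in2^\N\mid y\prec x_0\}$ for the least $x_0\in2^\N$ with $h(x_0)>0$. In both cases $\lambda(B)>0$ and $h$ vanishes on $B$.

Let $F(x,y):=[x,y\in B\wedge y\prec x]$. Then $\int F(x,y)\,dy=0$ for all $x$. Points are null by (I3), so $\int F(x,y)\,dx=\lambda(B)$ for all $y\in B$. Choose $n$ with $1/n\le\lambda(B)$. By (I1), one iterated integral is at least $\lambda(B)/n$, while the other is $0$.
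\end{proof}

Next, let $(\lambda^*)$ state that there is a functional which assigns to each $B\subseteq2^\N$ the infimum $\lambda^*(B)$ of the measures of the open sets containing $B$. Open sets are given by their usual codes. Let $(\exists^3)$ state that there is a functional which decides, for each $F$ of type $2$, whether $F$ has a zero. Over $\RCAo$ this axiom gives comprehension for all formulas of second order arithmetic. The following proof applies the idea of \cite{Si38} to infinitely many columns at once.

\begin{theorem}
$\RCAo+(\U)\vdash(\lambda^*)\leftrightarrow(\exists^3)$.
\end{theorem}
\begin{proof}
With $(\exists^3)$ we can decide whether an open set contains $B$, and then whether there is such an open set of measure below a given rational. This defines $\lambda^*$.

For the converse, define $u\colon2^\N\to2^\N$ by letting $u(x)(k)=0$ if and only if $x_{(k)}\in\U$. We claim that $u$ maps every closed set $K$ of positive measure onto $2^\N$.

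Let $\tau_{k,m}$ flip all bits of column $k$ from position $m$ on. This map preserves the coin-tossing measure, and for large $m$ it fixes any given clopen set. So for closed $K'$, the measure of $K'\cap\tau_{k,m}K'$ tends to that of $K'$ as $m\to\infty$. Let $\delta$ be the measure of $K$. Put $K_0:=K$ and
\[
K_{k+1}:=K_k\cap\tau_{k,m_k}K_k,
\]
where $m_k$ is least such that less than $\delta2^{-k-2}$ of measure is lost. This is a primitive recursion in $\mu$. The closed set $\bigcap_kK_k$ has positive measure, so it contains a point $x$.

For $c\in2^\N$, let $x^c$ result from $x$ by applying all the maps $\tau_{k,m_k}$ with $c(k)=1$. These maps are commuting involutions, so $x^c\in K$ whenever $c$ has finitely many ones. Since $K$ is closed, $x^c\in K$ for all $c$. Since $\U$ is non-principal, $u(x^c)$ differs from $u(x)$ exactly at the places where $c$ is $1$. This proves the claim.

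Given $F$, let $B_F:=\{x\in2^\N\mid F(u(x))=0\}$. If $F$ has no zero in $2^\N$, then $B_F$ is empty and $\lambda^*(B_F)=0$. If it has one, then $B_F$ meets every closed set of positive measure, and $\lambda^*(B_F)=1$. So we can decide whether $F$ has a zero in $2^\N$. Using $\mu$ to code functions by their graphs, we obtain $(\exists^3)$.
\end{proof}

\end{document}
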